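\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bf Exact global normal forms of piecewise-smooth systems\\ with a monodromic singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For planar piecewise-analytic systems with a monodromic singular point of FF, FP or PP type, Li, Chen and Zhang obtained normal forms of any finite order, valid near the point and up to a remainder. We prove that the remainders can be removed, for piecewise-analytic and for piecewise-$C^\infty$ systems, and that the resulting exact normal forms hold on the whole region where the half return maps are defined. In particular, their FF normal form converges. On a focus side the normal form is in one-to-one correspondence with the half return map, and we recover it from that map by conformal welding. Near the singular point we also obtain exact normal forms without time scaling.
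\end{abstract}

\section{Introduction and main results}

A normal form is usually constructed one degree at a time. One then asks whether the construction converges, and on how large a domain. For smooth systems the answer is often negative: the classical normalization of an analytic weak focus diverges in general (see \cite{ROU}). In this paper we study both questions for piecewise-smooth systems, whose general theory can be found in \cite{BDM,FIL}.

Let $r\in\{\infty,\omega\}$, where $C^\omega$ means real analytic. A function on a non-open set is called $C^r$ if it has a $C^r$ extension to a neighborhood of that set. Consider
\begin{equation}\label{ge}
(\dot x,\dot y)=\begin{cases}
Z^+(x,y)=(X^+(x,y),Y^+(x,y))&\text{if } y>0,\\
Z^-(x,y)=(X^-(x,y),Y^-(x,y))&\text{if } y<0,
\end{cases}
\end{equation}
where $Z^\pm$ are $C^r$, and let $O$ be the origin. We call the upper subsystem
\begin{itemize}
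\item a {\it focus side} if $Z^+(O)=0$, the eigenvalues of $DZ^+(O)$ are not real, and $Y^+_x(O)>0$;
\item a {\it parabolic side} if $X^+(O)<0$ and $Y^+(x,0)=cx^{2\ell^+-1}+O(x^{2\ell^+})$ with $c>0$, $\ell^+\ge1$.
\end{itemize}
The change $(x,y,t)\to(x,-y,-t)$ fixes the switching line $y=0$ and turns the lower subsystem into an upper one. We use it to transfer all definitions to the lower subsystem. Two focus sides, an upper focus side with a lower parabolic side, and two parabolic sides give the monodromic singular points of FF, FP and PP type of \cite{CO}, with counterclockwise rotation.

A number $a^+\in(0,\infty]$ is {\it admissible} if, for each $\rho\in(0,a^+)$, the orbit of $Z^+$ from $(\rho,0)$ enters $y>0$ transversally and comes back to the switching line, the first return being transversal. We denote the return point by $(\Pi_+(\rho),0)$ and the return time by $T_+(\rho)$. We put $\Pi_+(0)=0$ and call $\Pi_+$ the {\it half return map}. These orbit arcs and $O$ fill a relatively open subset $D^+$ of $\{y\ge0\}$, the {\it return region}, which meets the switching line in an open interval $I^+\ni0$. Every small $a^+$ is admissible, and we allow the largest one. The objects $a^-,\Pi_-,T_-,D^-,I^-$ are defined likewise. Crossing periodic orbits around $O$ in $D^+\cup D^-$ correspond to positive zeros of $\Pi_--\Pi_+$.

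A {\it $C^r$ transformation} is a pair of $C^r$ diffeomorphisms of $D^\pm$ onto relatively open subsets of $\{\pm y\ge0\}$ which fix $O$, are increasing on the switching line, and agree on $I^+\cap I^-$. They form a homeomorphism on the interior of $D^+\cup D^-$. A {\it time scaling} multiplies $Z^\pm$ by positive $C^r$ functions on $D^\pm$. Regularity at $O$ is required in both definitions.

Normal forms under such changes were found up to order two for FF type in \cite{CX}, and up to any finite order for PP type in \cite{EM1,EM}. Li, Chen and Zhang \cite[Theorem 1.1]{LCZ} treated all three types. For $r=\omega$ and each $N$, they reduced \eqref{ge} near $O$ to the forms \eqref{NFF}--\eqref{NPP} below plus remainders of higher order, where $g^\pm,\sigma^+$ are polynomials of degree at most $N$ and $\sigma^-=1$. Chen, Li and Li \cite{CLL} then related the coefficients to the Lyapunov constants of the original system and gave algorithms for them; their introduction also surveys other finite-order forms. These results are local and of finite order. Our first theorem removes both restrictions, and also the assumption of analyticity.

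\begin{thm}\label{T1}
Let $r\in\{\infty,\omega\}$ and let $a^\pm$ be admissible. There are a $C^r$ transformation of the whole of $D^+\cup D^-$, equal to the identity on the switching line, and a time scaling which change \eqref{ge} into
\begin{align}
(\dot x,\dot y)&=\begin{cases}
(-y,x)+g^+(y)\,(x,y)&\text{if }y>0,\\
(-y,x)+g^-(y)\,(x,y)&\text{if }y<0
\end{cases}&&\text{for FF type},\label{NFF}\\
(\dot x,\dot y)&=\begin{cases}
(-y,x)+g^+(y)\,(x,y)&\text{if }y>0,\\
\big(1,\ x^{2\ell^--1}\sigma^-(x)\big)&\text{if }y<0
\end{cases}&&\text{for FP type},\label{NFP}\\
(\dot x,\dot y)&=\begin{cases}
\big(-1,\ x^{2\ell^+-1}\sigma^+(x)\big)&\text{if }y>0,\\
\big(1,\ x^{2\ell^--1}\sigma^-(x)\big)&\text{if }y<0
\end{cases}&&\text{for PP type}.\label{NPP}
\end{align}
Here $g^\pm$ and $\sigma^\pm$ are $C^r$ functions, $\sigma^\pm>0$ and $\sigma^\pm(0)=1$. For FP and PP types with $I^+\subset I^-$, one can obtain in addition $\sigma^-\equiv1$, by a transformation whose restriction to the switching line is tangent to the identity at $O$.
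\end{thm}

The inclusion $I^+\subset I^-$ can always be arranged by decreasing $a^+$, without losing any crossing periodic orbit around $O$ in $D^+\cup D^-$.

The next theorem shows that the functions $g^\pm$ are unique, and identifies them. Write
\[
Z_g:=(-y+xg(y),\ x+yg(y)),\qquad \HH:=\{z\in\CC:\im z>0\}.
\]

\begin{thm}\label{T2}
Let $0<a\le\infty$ and let $\Pi:[0,a)\to\RR$ be any $C^r$ function with $\Pi(0)=0$ and $\Pi'<0$. There is exactly one pair $(B,g)$, with $0<B\le\infty$ and $g\in C^r([0,B))$, such that $a$ is admissible for the upper subsystem $Z_g$, its half return map is $\Pi$, and $B$ is the supremum of $y$ on its return region. It is given by
\begin{equation}\label{formula}
g\big(\im f_\rho(0)\big)=\frac{\re f_\rho(0)-f_\rho(\rho)}{\im f_\rho(0)},\qquad 0<\rho<a,
\end{equation}
where $f_\rho$ is the conformal map of $\HH$ onto a slit half plane which glues $s$ to $\Pi(s)$ for $0\le s\le\rho$ and satisfies $f_\rho(z)-z\to0$ at infinity.
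\end{thm}

The last theorem concerns normal forms which keep the time.

\begin{thm}\label{T3}
Near $O$ there is a $C^r$ transformation, equal to the identity on the switching line, which without time scaling changes each focus side into $\eta^\pm(y)Z_{g^\pm}$ and each parabolic side into $\eta^\pm(x)\big(\mp1,x^{2\ell^\pm-1}\sigma^\pm(x)\big)$, where $\eta^\pm$ are positive $C^r$ functions of one variable. In general no such transformation exists on the whole of $D^+\cup D^-$.
\end{thm}

The closest earlier convergence result is due to Loray \cite{LOR}, who obtained local Li\'enard-type forms for a single analytic vector field by gluing foliated complex surfaces. We claim no novelty for the local reduction of one analytic focus without a switching line. See also Brunella \cite{BRU} for the local analytic classification of foci by holonomy. Those methods use the complexified germ, so they do not apply to $C^\infty$ systems or far from $O$. Crnkovi\'c \cite[Section 2.2]{CRN} asked which analytic germs are half return maps of a focus, and realized every formal class. Theorem~\ref{T2} realizes every germ with negative derivative.

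Our proofs rest on the observation that, after a translation of $x$ depending on $y$, the orbit equation of $Z_g$ is the backward Loewner equation, and the half return map is its welding. The description of a welding by pairs of points which hit the driving function at the same time is well known \cite{LIN,MM,MR}. The idea of getting regularity of Loewner data from quasiconformal variations is due to Earle and Epstein \cite{EE}. We apply it to a rescaled welding, which gives regularity at $O$ as well.

Section 2 contains the welding construction and the construction of the transformations. The theorems are proved in section 3. Section 4 treats convergence, classification and centers, and section 5 gives two applications.

\section{Preliminary lemmas}

We use the following classical results.
\begin{description}
\item[(A)] (\cite{AB}, \cite[Chapter 5]{AIM}) Let $\mu$ be measurable and supported in a fixed disc, with $\|\mu\|_\infty<1$. There is a unique quasiconformal homeomorphism $W$ of $\CC$ with $W_{\bar w}=\mu W_w$ and $W(w)=w+O(1/w)$ at infinity. Its restriction to any compact set depends holomorphically on $\mu\in L^\infty$, in the uniform norm. Every $W^{1,2}_{\rm loc}$ solution of the same equation on an open set is a holomorphic function of $W$.
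\item[(B)] (\cite{AIM}) A homeomorphism which is $K$-quasiconformal off finitely many lines is $K$-quasiconformal. Its inverse is locally H\"older continuous with exponent $1/K$.
\item[(C)] (\cite[Section 4.1]{LAW}) Let $\Gamma$ be a simple curve with $\Gamma(0)\in\RR$ and $\Gamma(t)\in\HH$ for $t>0$. Let $M_t:\HH\setminus\Gamma([0,t])\to\HH$ be the conformal map with $M_t(w)=w+\beta(t)/w+O(w^{-2})$. Then $\beta$ is increasing, and if $\beta$ is $C^1$ then $\partial_tM_t(w)=\beta'(t)/\big(M_t(w)-M_t(\Gamma(t))\big)$.
\item[(D)] (\cite{WH}) Given a $C^\infty$ function and a positive continuous function $\varepsilon$ on an open subset of $\RR^2$, there is an analytic function whose derivatives of order at most two differ pointwise from those of the given function by less than $\varepsilon$. By extension, the same holds on relatively open subsets of $\{y\ge0\}$.
\end{description}

In the first three lemmas $\Pi$ is as in Theorem~\ref{T2}, and $\overline\HH=\HH\cup\RR$.

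\begin{lm}\label{weld}
There are continuous surjections $f_\rho:\overline\HH\to\overline\HH$, $0<\rho<a$, with the following properties.
\begin{description}
\item[(i)] $f_\rho$ is holomorphic on $\HH$, is real exactly on $\RR\setminus(\Pi(\rho),\rho)$, and $f_\rho(z)=z-h(\rho)/z+O(z^{-2})$ at infinity. Two distinct points have the same image if and only if they are $s$ and $\Pi(s)$ with $0<s\le\rho$.
\item[(ii)] With $f_0:={\rm id}$ and $h(0):=0$, the map $(\rho,z)\mapsto f_\rho(z)$ is continuous and $h$ is $C^r$ on $[0,a)$. Moreover $f_\rho(\rho s)=\rho\,e_\rho(s)$ for $0\le s\le1$, where $\rho\mapsto e_\rho$ is a $C^r$ map from $[0,a)$ into $C([0,1],\CC)$ and $\im e_0(0)>0$.
\item[(iii)] Let $F$ be holomorphic and injective on $\HH$, bounded on bounded sets, with equal limits at $s$ and $\Pi(s)$ for each $s\in(0,\rho)$. Then $F=G\circ f_\rho$ with $G$ holomorphic on $\HH$. If also $F$ has real continuous boundary values on $\RR\setminus[\Pi(\rho),\rho]$ and $F(z)-z\to0$ at infinity, then $F=f_\rho$.
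\end{description}
\end{lm}

\begin{proof}
The function $\Pi_\rho(s):=\Pi(\rho s)/\rho$ is $C^r$ on $[0,a)\times[0,1]$ and has negative $s$-derivative, also at $\rho=0$. Let $A_\rho$ be the affine map of $\CC$ with $A_\rho(-1)=\Pi_\rho(1)$ and $A_\rho(1)=1$. Define an increasing bi-Lipschitz map of $\RR$ by
\[
k_\rho(s):=A_\rho^{-1}(s),\quad k_\rho(-s):=A_\rho^{-1}(\Pi_\rho(s))\quad(0\le s\le1),\qquad k_\rho(s):=s\quad(|s|\ge1),
\]
and put
\[
K_\rho(s+it):=s+it+\max\{1-|t|,0\}\,(k_\rho(s)-s).
\]
This is an orientation preserving bi-Lipschitz map of $\CC$. It commutes with conjugation and is the identity outside the square $[-1,1]^2$. On each closed quarter of that square its Beltrami coefficient is a $C^r$ function of $(\rho,s,t)$.

Let $S(z)=\sqrt{z^2-1}\sim z$ be the conformal map of $\CC\setminus[-1,1]$ onto $\CC\setminus[-i,i]$. From above it extends to a continuous surjection of $\overline\HH$ onto itself. Its only identifications are $S(\pm s)=i\sqrt{1-s^2}$, $0<s\le1$.

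Let $\mu_\rho$ be the Beltrami coefficient of $K_\rho\circ S^{-1}$. It is supported in a fixed disc, and $\rho\mapsto\mu_\rho$ is a $C^r$ map from $[0,a)$ into the open unit ball of $L^\infty$. Let $W_\rho$ be given by (A). By uniqueness $W_\rho$ commutes with conjugation, and so it preserves $\HH$ and $\RR$. Set
\[
f_\rho(z):=\rho\,\big(A_\rho\circ W_\rho\circ S\circ K_\rho^{-1}\circ A_\rho^{-1}\big)(z/\rho).
\]
Since $W_\rho$ and $K_\rho\circ S^{-1}$ have the same Beltrami coefficient, $f_\rho$ is holomorphic on $\HH$. The rest of (i) follows from the properties of $S$ and the choice of $k_\rho$.

We have $e_\rho(s)=A_\rho(W_\rho(i\sqrt{1-s^2}))$. Also $h(\rho)=(\rho A_\rho')^2(\frac12-c_1(\rho))$, where $A'_\rho$ is the slope of $A_\rho$ and $c_1$ is the coefficient of $1/w$ in $W_\rho$, an integral over a fixed large circle. Finally $|f_\rho(z)-z|\le C\rho$ for small $\rho$. Thus (ii) follows from (A).

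For (iii), put $\hat F(w):=F\big(\rho\,A_\rho(K_\rho(S^{-1}(w)))\big)$. This map is quasiconformal on $\HH\setminus(0,i]$ with coefficient $\mu_\rho$, and it extends continuously to $\HH\setminus\{i\}$. Its Dirichlet integral over a bounded set is at most a constant times the area of the image, hence finite. A continuous function with finite Dirichlet integral off a segment is $W^{1,2}_{\rm loc}$ across it. By (A), $\hat F$ is a holomorphic function of $W_\rho$ on $\HH\setminus\{i\}$, and the puncture is removable by boundedness. This gives $G$.

Under the additional assumptions, $G$ is bounded on bounded sets and has real continuous boundary values on $\RR\setminus\{f_\rho(\rho)\}$. By reflection it is entire. Since $G(w)-w\to0$ at infinity, $G={\rm id}$.
\end{proof}

By Lemma~\ref{weld}(ii), the functions
\[
\lambda(\rho):=f_\rho(\rho),\qquad \zeta(\rho):=f_\rho(0),\qquad b(\rho):=\im\zeta(\rho)
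\]
are $C^r$ on $[0,a)$ and vanish at $0$, and $b'(0)>0$.

\begin{lm}\label{loew}
For $0<\rho<a$ we have $h'(\rho)>0$ and
\begin{equation}\label{LE}
\partial_\rho f_\rho(z)=-\frac{h'(\rho)}{f_\rho(z)-\lambda(\rho)},\qquad z\in\overline\HH\setminus\{\rho,\Pi(\rho)\}.
\end{equation}
\end{lm}

\begin{proof}
{\it Step 1: derive \eqref{LE}.} Fix $\rho_1<a$. For $0<\rho<\rho_1$, Lemma~\ref{weld}(iii) gives $f_{\rho_1}=G_\rho\circ f_\rho$. By (i), $G_\rho$ maps $\HH$ bijectively onto $\HH\setminus f_{\rho_1}([\rho,\rho_1])$, the tip $f_{\rho_1}(\rho)$ corresponds to $\lambda(\rho)$, and
\[
G_\rho^{-1}(w)=w+(h(\rho_1)-h(\rho))/w+O(w^{-2}).
\]
Apply (C) to $\Gamma(t)=f_{\rho_1}(\rho_1-t)$ and $w=f_{\rho_1}(z)$. This gives $h'\ge0$, and \eqref{LE} for $z\in\HH$. For real $z$, pass to the limit in the integrated equation, using (ii).

{\it Step 2: exclude $h'(\rho_0)=0$.} Suppose that this holds for some $\rho_0\in(0,a)$. For $s$ slightly larger than $\rho_0$, put $q(\rho):=f_\rho(s)-\lambda(\rho)$ on $[\rho_0,s]$. Then $q(s)=0$ and $(q^2)'=-2h'-2\lambda'q$. Hence $M:=\max|q|$ satisfies $M^2\le C(s-\rho_0)^2+CM(s-\rho_0)$, with $C$ independent of $s$. Therefore
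\begin{equation}\label{small}
f_{\rho_0}(s)-\lambda(\rho_0)=O(s-\rho_0).
\end{equation}

On the other hand, let $\hat\Pi(s+it):=\Pi(s)+i\Pi'(\rho_0)t$, and for small $w\in\overline\HH$ define
\[
E(w):=\begin{cases}
f_{\rho_0}(\rho_0+w^2)&\text{if }\re w\ge0,\\
f_{\rho_0}(\hat\Pi(\rho_0+w^2))&\text{if }\re w\le0.
\end{cases}
\]
Both arguments of $f_{\rho_0}$ lie in $\overline\HH$. By Lemma~\ref{weld}(i), the two formulas agree on the imaginary axis, $E$ is injective, and $E(w)$ is real exactly when $w$ is real. Extend $E$ by reflection.

The map $\hat\Pi$ preserves orientation and its dilatation tends to $1$ at $\rho_0$. By (B), $E$ is $\frac32$-quasiconformal on a small disc, and $|E(w)-E(0)|\ge c|w|^{3/2}$ near $0$ for some $c>0$. For $w=\sqrt{s-\rho_0}$ this reads $|f_{\rho_0}(s)-\lambda(\rho_0)|\ge c(s-\rho_0)^{3/4}$, contrary to \eqref{small}.
\end{proof}

\begin{lm}\label{real}
The function $b$ is a $C^r$ diffeomorphism of $[0,a)$ onto an interval $[0,B)$, and \eqref{formula} defines $g\in C^r([0,B))$. The number $a$ is admissible for $Z_g$, the half return map is $\Pi$, and the arc from $(s,0)$ has height $b(s)$.
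\end{lm}

\begin{proof}
By \eqref{LE} with $z=0$, we have $b'=h'b/|\zeta-\lambda|^2>0$ on $(0,a)$, and we know that $b'(0)>0$. The right side of \eqref{formula} equals $(\re e_\rho(0)-e_\rho(1))/\im e_\rho(0)$, which is $C^r$ on $[0,a)$. So $g$ is $C^r$.

Write $g=g(b(\rho))$. Then $\zeta-\lambda=b(g+i)$, and \eqref{LE} with $z=0$ becomes
\[
h'=b(1+g^2)b',\qquad (\re\zeta)'=-gb'.
\]
Fix $s\in(0,a)$ and $z\in\{s,\Pi(s)\}$, and consider the curve
\begin{equation}\label{arc}
x=f_\rho(z)-\re\zeta(\rho),\qquad y=b(\rho),\qquad 0\le\rho\le s.
\end{equation}
Along it $x+yg=f_\rho(z)-\lambda(\rho)$. For $\rho<s$ this is positive if $z=s$ and negative if $z=\Pi(s)$. Moreover,
\[
\frac{dx}{dy}=-\frac{y(1+g^2)}{x+yg}+g=\frac{-y+xg}{x+yg}.
\]
Thus the two curves lie on orbits of $Z_g$. They start at $(s,0)$ and $(\Pi(s),0)$, and both end at the regular point $(\lambda(s)-\re\zeta(s),b(s))$. Hence they are the rising and the falling part of one arc. It is transversal to $y=0$ because $\dot y=x$ there.
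\end{proof}

In the rest of this section $Z=(X,Y)$ is an upper subsystem, and $\varphi(\rho,t)$ is its solution from $(\rho,0)$. By transversality, $(\rho,t)$ with $0<\rho<a$ and $0\le t\le T(\rho)$ are $C^r$ coordinates on $D\setminus\{O\}$.

On a focus side, a change $(x,y)\to(x+q_2y,q_1y)$ with $q_1>0$ and a constant time scaling turn the linear part into
\begin{equation}\label{lin}
\LL=(\gamma x-y)\partial_x+(x+\gamma y)\partial_y=\partial_\vartheta+\gamma R\,\partial_R,
\end{equation}
where $(R,\vartheta)$ are polar coordinates. Then $\varphi/\rho$ is $C^r$ up to $\rho=0$, where it equals $e^{\gamma t}(\cos t,\sin t)$. By the implicit function theorem, $T$ and $\Pi$ are $C^r$ on $[0,a)$, with $T(0)=\pi$, $\Pi'(0)=-e^{\gamma\pi}$ and $\Pi'<0$. Near $\rho=0$, the passage from $(\rho,t)$ to $(R,\vartheta)$ is a $C^r$ diffeomorphism, the boundary $\rho=0$ included. The next lemma lets us return to Cartesian coordinates.

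\begin{lm}\label{polar}
{\bf (i)} Let $u$ be a $C^r$ function of $(R,\vartheta)\in[0,\varepsilon)\times[0,\pi]$. If every term $u_k=R^kU_k(\vartheta)$ of its Taylor series in $R$ is a polynomial in $(x,y)$, then $u$ is a $C^r$ function of $(x,y)$ near $O$ in $\{y\ge0\}$.

{\bf (ii)} Let $u=R^kU(\vartheta)$ with $U\in C^1([0,\pi])$ and $U(0)=U(\pi)=0$, and let $c\in\RR$. If $\LL u-cu$ is a homogeneous polynomial of degree $k$, then so is $u$.
\end{lm}

\begin{proof}
(i) If $r=\omega$, Cauchy's estimates give $|U_k|\le M\delta^{-k}$ on $[0,\pi]$, hence on $[0,2\pi]$ by parity. The coefficients of $u_k$ in the monomials $(x+iy)^j(x-iy)^{k-j}$ are Fourier coefficients of $U_k$ and obey the same bound. So $\sum u_k$ is a convergent power series.

If $r=\infty$, use Borel's lemma to subtract a smooth function of $(x,y)$ with Taylor series $\sum u_k$. The difference is flat along $R=0$. Since $\partial_x$ and $\partial_y$ are combinations of $\partial_R$ and $R^{-1}\partial_\vartheta$, all its Cartesian derivatives tend to $0$ at $O$. Hence it is smooth.

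(ii) We have $U'+(k\gamma-c)U=P$, where $P$ is a trigonometric polynomial of degree at most $k$ and $P(\vartheta+\pi)=(-1)^kP(\vartheta)$. Extend $U$ to $\RR$ as a solution. Then $(-1)^kU(\vartheta+\pi)$ is a solution with the same value at $0$, so it equals $U$. The Fourier coefficients satisfy $(in+k\gamma-c)\hat U(n)=\hat P(n)$. Thus $\hat U(n)=0$ unless $|n|\le k$ and $n\equiv k\pmod2$, which is the assertion.
\end{proof}

\begin{lm}\label{rigid}
Let $Z$ and $\tilde Z$ be focus sides with return regions $D$ and $\tilde D$. Let $\kappa:I\to\tilde I$ be an increasing $C^r$ diffeomorphism with $\kappa(0)=0$ and $\kappa\circ\Pi=\tilde\Pi\circ\kappa$ on $[0,a)$. Then $\kappa$ extends to a $C^r$ diffeomorphism $\Phi:D\to\tilde D$ such that $\Phi_*Z=\nu\tilde Z$ with a positive $C^r$ function $\nu$.
\end{lm}

\begin{proof}
{\it Step 1: construct a height function.} Let $H=yu$ with $u>0$ of class $C^r$ on $D$. Say that $H$ is {\it good} over an interval $J\subset[0,a)$ if, for all $\rho\in J$,
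\begin{itemize}
\item $t\mapsto H(\varphi(\rho,t))/\rho$ has exactly one critical point $t_*(\rho)$ in $[0,T(\rho)]$, and it is nondegenerate;
\item $m(\rho):=H(\varphi(\rho,t_*(\rho)))$ satisfies $m'(\rho)>0$.
\end{itemize}
In that case $n:=(H\circ\varphi)/m$ is $C^r$, also at $\rho=0$, and $1-n^2=(t_*-t)^2d(\rho,t)$ with a positive $C^r$ function $d$. Define $\theta\in[0,\pi]$ by $\sin\theta=n$ and $\cos\theta=(t_*-t)\sqrt d$. Then $\theta$ is $C^r$, runs from $0$ to $\pi$ with $\theta_t>0$, and
\[
H\circ\varphi=m(\rho)\sin\theta .
\]

By \eqref{lin}, the function $y$ is good over some $[0,2\varepsilon]$, with data $m_0,\theta_0$. Take a smooth cutoff $\chi(\rho)\in[0,1]$, equal to $1$ on $[0,\varepsilon]$ and supported in $[0,2\varepsilon)$. Take a smooth $m_1$ on $[0,a)$ with $m_1'>0$ and $m_1=m_0$ on $[0,\varepsilon]$. Then
\[
m_1(\rho)\sin\big(\chi\theta_0+(1-\chi)\pi t/T(\rho)\big)
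\]
equals $y$ near $O$. It has the form $yu$ with $u>0$ smooth on $D$, and it is good over $[0,a)$.

If $r=\omega$, we replace $u$ by an analytic function as follows. Choose $0=\rho_0<\rho_1<\cdots\to a$. The compact sets $D_j=\{\rho_j\le\rho\le\rho_{j+1}\}$ form a locally finite cover of $D$. We have
\[
(H\circ\varphi)/\rho=\big((y\circ\varphi)/\rho\big)(u\circ\varphi),\qquad m'=\partial_\rho(H\circ\varphi)(\rho,t_*).
\]
So positivity of $u$ and goodness over $[\rho_j,\rho_{j+1}]$ persist under $C^2$-small changes of $u$ on $D_j$. Hence (D) provides an analytic $u$.

Finally, replacing $H$ by $\kappa\circ m^{-1}\circ H$, we get a good $C^r$ function with $m=\kappa$. In the same way choose a good $\tilde H$ for $\tilde Z$ with $\tilde m={\rm id}$.

{\it Step 2: define $\Phi$.} Use the coordinates $(\rho,\theta)$ attached to $H$ and to $\tilde H$. Let $\Phi$ send $(\rho,\theta)$ to $(\kappa(\rho),\theta)$, and $O$ to $O$. It is a $C^r$ diffeomorphism off $O$, and it is $C^r$ in polar coordinates near $O$. It maps oriented arcs to oriented arcs, and $\tilde H\circ\Phi=H$. It extends $\kappa$ because $\kappa\circ\Pi=\tilde\Pi\circ\kappa$.

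{\it Step 3: prove regularity at $O$.} Take $(\kappa(x),H)$ and $(x,\tilde H)$ as local coordinates in the source and in the target, and then bring both linear parts to the form \eqref{lin}. The two values of $\gamma$ agree, since $\Pi'(0)=\tilde\Pi'(0)$. In each system the arc from $(\rho,0)$ now has height $q_1\rho$. So both values of $q_1$ equal $\max_{[0,\pi]}e^{\gamma t}\sin t$, and
\[
\Phi=(\xi(x,y),y),\qquad \xi(x,0)=x.
\]
At $\rho=0$ the angle $\theta$ is determined in both systems by $q_1\sin\theta=e^{\gamma t}\sin t$. Hence $\xi=x+O(R^2)$. Write the Taylor series of $\xi$ in $R$ as $x+\sum_{k\ge2}\xi_k$. Each $\xi_k$ vanishes at $\vartheta=0$ and $\vartheta=\pi$.

Since $\Phi$ maps orbits to orbits,
\[
(Z\xi)\,\tilde Y(\xi,y)=Y(x,y)\,\tilde X(\xi,y).
\]
Suppose that $\xi_j$ is a polynomial for $2\le j<k$, and put $Y_1:=x+\gamma y$. The terms of degree $k+1$ in this identity show that
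\[
Y_1\LL\xi_k+(\gamma x-y)\xi_k-\gamma Y_1\xi_k=(\LL-2\gamma)(Y_1\xi_k)
\]
is a polynomial. By Lemma~\ref{polar}(ii), $Y_1\xi_k$ is a polynomial. It vanishes on the ray $Y_1=0$, $y>0$, so it is divisible by $Y_1$. Thus every $\xi_k$ is a polynomial. By Lemma~\ref{polar}(i), $\Phi$ is $C^r$ at $O$, and $D\Phi(O)$ is the identity in these coordinates.

Off $O$ we have $\Phi_*Z=\nu\tilde Z$ with $\nu>0$ of class $C^r$. The second component of $\Phi_*Z$ vanishes where $\tilde Y$ does, and $(\tilde Y,y)$ are coordinates near $O$. Division by $\tilde Y$ shows that $\nu$ is $C^r$ at $O$. Comparing linear parts gives $\nu(O)>0$.
\end{proof}

\begin{lm}\label{para}
Let $Z$ be a parabolic side. There is a $C^r$ diffeomorphism of $D$ onto a relatively open subset of $I\times[0,\infty)$, equal to the identity on $I$, which takes $Z$ to a positive $C^r$ multiple of $(-1,p'(x))$. Here $p(0)=0$ and $p'=x^{2\ell-1}\sigma(x)$, where $\sigma$ is positive and $C^r$ on $I$, and $\sigma(0)=1$.
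\end{lm}

\begin{proof}
Take a cutoff $\chi(\rho)$ as above, with $X<0$ on all arcs with $\rho\le2\varepsilon$. The smooth function
\[
\xi=\chi x+(1-\chi)\big(\rho+(\Pi(\rho)-\rho)\,t/T(\rho)\big)
\]
satisfies $Z\xi<0$ on $D$ and equals $x$ on $I$. Thus $\xi=x+yu$. If $r=\omega$, approximate $u$ by (D), keeping $Z\xi<0$. So we may assume that $\xi$ is $C^r$.

The set $\{\xi=0\}$ is a $C^r$ curve issuing from $O$. It is transversal to $Z$ and to the switching line, and it meets each arc exactly once. Let $H$ be the first integral whose restriction to this curve is arc length from $O$. It is $C^r$ and has no critical point on $D$; at $O$ this follows from the flow box theorem. Also $H_y(O)>0$.

Put $p(x):=H(x,0)$. By transversality $p'\ne0$ on $I\setminus\{0\}$. Near $0$ we have $p'=-H_yY/X=cx^{2\ell-1}+\cdots$ with $c>0$. Dividing $H$ by $c$, we get the stated form of $p'$.

The map $(\xi,H)$ is an injective local diffeomorphism. Hence $(\xi,H-p(\xi))$ is a diffeomorphism onto its image. It fixes $I$ pointwise and sends the arc from $(\rho,0)$ to the graph $y=p(\rho)-p(x)$, $\Pi(\rho)\le x\le\rho$. It takes $Z$ to $(-Z\xi)\,(-1,p')$.
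\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
{\it Step 1: normalize each side.} For an upper focus side, Lemma~\ref{real} gives $g^+$ such that $Z_{g^+}$ has half return map $\Pi_+$ on $[0,a^+)$. Lemma~\ref{rigid} with $\kappa={\rm id}$ gives the diffeomorphism and the time scaling. For an upper parabolic side, use Lemma~\ref{para}.

For the lower subsystem, apply $(x,y,t)\to(x,-y,-t)$ before and after. This change takes $Z_g$ to $Z_{\check g}$ with $\check g(y)=-g(-y)$, and $(-1,p')$ to $(1,p')$. Both diffeomorphisms are the identity on the switching line, so they form a $C^r$ transformation.

{\it Step 2: obtain $\sigma^-\equiv1$.} Let the lower subsystem be $(1,p'(x))$, and put $\ell=\ell^-$ and
\[
\kappa(x):=x\big(2\ell\,p(x)/x^{2\ell}\big)^{1/(2\ell)},\qquad x\in I^-.
\]
Then $\kappa$ is $C^r$, $\kappa'(0)=1$ and $p'=\kappa^{2\ell-1}\kappa'$. So $\kappa'>0$, and $(x,y)\mapsto(\kappa(x),y)$ takes $(1,p')$ to a positive multiple of $(1,x^{2\ell-1})$.

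If the upper side is parabolic, its normalized return region lies over $I^+\subset I^-$. The same map applies there and preserves the form of the subsystem up to a time scaling. If the upper side is a focus side, apply Lemma~\ref{real} to $\kappa\circ\Pi_+\circ\kappa^{-1}$, and then Lemma~\ref{rigid} to $\kappa|_{I^+}$. In both cases the two halves agree on $I^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Existence and \eqref{formula} are given by Lemma~\ref{real}. The map $f_\rho$ is unique by Lemma~\ref{weld}(iii). Let $(\tilde B,\tilde g)$ be another pair.

{\it Step 1: write $Z_{\tilde g}$ as a Loewner equation.} Where $\dot y=0$ and $y>0$, we have $\ddot y=-y(1+\tilde g^2)<0$. So each arc crosses the curve $\dot y=0$ once, transversally, at its top. Its height $\tilde b(\rho)$ is therefore a $C^r$ diffeomorphism of $[0,a)$ onto $[0,\tilde B)$; near $\rho=0$ this follows from \eqref{lin}. Put
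\[
\tilde c:=-\int_0^{\tilde b}\tilde g\,dy,\qquad
\tilde\lambda:=\tilde c-\tilde b\,\tilde g(\tilde b),\qquad
\tilde h:=\int_0^{\tilde b}y(1+\tilde g^2)\,dy.
\]
The substitution $y=\tilde b(\tau)$, $x=F-\tilde c(\tau)$ turns the orbit equation into
\begin{equation}\label{LE2}
\partial_\tau F=-\frac{\tilde h'(\tau)}{F-\tilde\lambda(\tau)}.
\end{equation}

Let $F_\tau(z)$ be the solution with $F_0(z)=z$. For non-real $z$ it exists for all $\tau<a$, since $|\im F|$ increases. For $z\in\{s,\Pi(s)\}$ it exists for $\tau<s$, and $F_\tau(z)-\tilde\lambda(\tau)\to0$ as $\tau\uparrow s$. Real solutions do not cross, so $F_\rho$ is defined on $\CC\setminus[\Pi(\rho),\rho]$. It is holomorphic and injective there, real at real points, and $F_\rho(z)-z\to0$ at infinity. Being injective and covering a neighborhood of infinity, it is bounded on bounded sets.

{\it Step 2: show that $F_\rho$ has equal limits from $\HH$ at $s$ and $\Pi(s)$, for $0<s<\rho$.} Put $q:=F_\tau(z)-\tilde\lambda(\tau)$ and $U(\tau,z):=q^2$. Then
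\begin{equation}\label{U}
\partial_\tau U=-2\tilde h'-2\tilde\lambda'q,\qquad |\partial_\tau U|\le C(1+|U|)\quad(0\le\tau\le\rho).
\end{equation}
For $\tau<s$ close to $s$, the function $U(\tau,\cdot)$ is continuous and small at $s$ and $\Pi(s)$. By \eqref{U}, $U(s,z)\to0$ as $z\in\HH$ tends to either point.

Since $\tilde h'(s)>0$, there are $c>0$ and $\delta\in(0,\rho-s)$ such that $\re\partial_\tau U\le-c$ on $[s,s+\delta]$ whenever $|U(s,z)|\le\delta$. Let $z_1,z_2\in\HH$ satisfy $|U(s,z_j)|\le\varepsilon\le\min\{\delta,c\delta/2\}$. Denote the corresponding functions by $q_j,U_j$, and put $s':=s+\varepsilon/c$. Then $U_j(s')=O(\varepsilon)$ and
\[
(\im q_j)^2\ge-\re U_j\ge c(\tau-s'),\qquad s'\le\tau\le s+\delta.
\]
For later $\tau$ we have $(\im q_j)^2\ge c\delta/2$, because $\im q_j$ is positive and increasing. Hence $\int_{s'}^\rho|q_1+q_2|^{-1}d\tau$ is bounded independently of $\varepsilon$. By \eqref{U},
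\[
\partial_\tau(U_1-U_2)=-\frac{2\tilde\lambda'}{q_1+q_2}\,(U_1-U_2).
\]
So $U_1-U_2=O(\varepsilon)$ at $\tau=\rho$, and $F_\rho(z_1)-F_\rho(z_2)=(U_1-U_2)/(q_1+q_2)=O(\varepsilon)$. Cauchy's criterion gives the common limit.

{\it Step 3: identify $\tilde g$.} By Lemma~\ref{weld}(iii), $F_\rho=f_\rho$ for all $\rho$. Comparing \eqref{LE} with \eqref{LE2}, we get $\tilde h=h$ and $\tilde\lambda=\lambda$.

Direct substitution shows that $\tilde\zeta:=\tilde c+i\tilde b$ solves \eqref{LE2} on $(0,a)$. It stays in $\HH$ and tends to $0$ as $\tau\to0$. Fix $\rho$ and write $\tilde\zeta(\rho)=f_\rho(z)$ with $z\in\HH\cup[0,\rho)$. By uniqueness of solutions, $\tilde\zeta(\tau)=f_\tau(z)$ for decreasing $\tau>0$ as long as $f_\tau(z)\in\HH$. If $z\in\HH$, this gives $\tilde\zeta(0)=z\ne0$. If $z\in(0,\rho)$, it gives $\tilde\zeta(z)\in\RR$. Both are impossible, so $z=0$ and $\tilde\zeta=\zeta$. Thus $\tilde b=b$, $\tilde B=B$ and $\tilde g(b)=(\re\zeta-\lambda)/b=g(b)$.
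\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
It suffices to treat an upper subsystem. By Theorem~\ref{T1}, a focus side may be assumed to be $Z_g/u$ with a positive $C^r$ function $u$. Since $\dot\vartheta=1$ for $Z_g$, the return time $T(s)$ is the integral of $u\,d\vartheta$ over the arc from $(s,0)$.

{\it Step 1: find a function $v(y)$ with the same integrals as $u$.} Put $b_\tau(\rho):=\im f_\rho(\tau)$, so that $b_0=b$. Define
\begin{equation}\label{V}
V(\rho):=\frac1\pi\Big(T(0)\,b(\rho)+\int_0^\rho T'(\tau)\,b_\tau(\rho)\,d\tau\Big),\qquad v(b(\rho)):=\frac{V'(\rho)}{b'(\rho)}.
\end{equation}
The integral equals $\rho^2\int_0^1T'(\rho s)\im e_\rho(s)\,ds$. So $v$ is $C^r$ and $v(0)=T(0)/\pi>0$. By \eqref{arc}, the integral of $v\,d\vartheta$ over the arc from $(s,0)$ is $\int_0^sN\,dV$, where
\[
N(\rho):=\frac1{f_\rho(s)-\lambda(\rho)}-\frac1{f_\rho(\Pi(s))-\lambda(\rho)}>0.
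\]

Let $0\le\tau<\rho<s$ and $z\in\{s,\Pi(s)\}$. From \eqref{LE},
\[
\partial_\rho\arg\big(f_\rho(z)-\overline{f_\rho(\tau)}\big)
=\im\frac{h'}{(f_\rho(z)-\lambda)(\overline{f_\rho(\tau)}-\lambda)}
=\frac{b_\tau'(\rho)}{f_\rho(z)-\lambda}.
\]
The argument lies in $[0,\pi]$. At $\rho=\tau$ it equals $0$ for $z=s$ and $\pi$ for $z=\Pi(s)$. At $\rho=s$ the two arguments coincide. Hence $\int_0^sN\,db_\tau=\pi$.

Each $b_\tau$ is continuous, nondecreasing, and zero on $[0,\tau]$. So Fubini's theorem applies to \eqref{V} and gives
\[
\int_0^sN\,dV=T(0)+\int_0^sT'(\tau)\,d\tau=T(s).
\]

{\it Step 2: conjugate $Z_g/u$ to $Z_g/v$.} Let $w(P)$ be the integral of $(u-v)\,d\vartheta$ along the arc through $P$, from the positive $x$-axis to $P$. Then $w$ is $C^r$ in polar coordinates and $Z_gw=u-v$. By Step 1, $w$ vanishes at $\vartheta=0$ and $\vartheta=\pi$. If the terms $w_j$, $j<k$, of its Taylor series in $R$ are polynomials, then so is $\LL w_k$. By induction and Lemma~\ref{polar}, $w$ is $C^r$ at $O$.

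Near $O$, let $\Psi(P)$ be the image of $P$ under the flow of $Z_g/v$ for time $w(P)$. This map fixes the switching line pointwise, and $D\Psi(O)$ is the identity. Moreover,
\[
D\Psi\cdot(Z_g/v)=(1+Z_gw/v)\,(Z_g/v)\circ\Psi=(u/v)\,(Z_g/v)\circ\Psi.
\]
So $\Psi_*(Z_g/u)=Z_g/v$, and we take $\eta=1/v$.

{\it Step 3: treat a parabolic side.} Take $H$ and $p$ from the proof of Lemma~\ref{para}, and a local $C^r$ function $\tau$ with $Z\tau=1$ and $\tau(O)=0$. Then $\tau_0(x):=\tau(x,0)$ has $\tau_0'(0)=1/X(O)<0$. The function $\xi:=\tau_0^{-1}\circ\tau$ equals $x$ on the switching line, and $Z\xi=1/\tau_0'(\xi)$. Hence $(\xi,H-p(\xi))$ takes $Z$ to $\eta(x)(-1,p'(x))$ with $\eta=-1/\tau_0'$.

{\it Step 4: give a global counterexample.} Let $Z^\pm=(1+x^2+y^2)(-y,x)$ and $a^\pm=\infty$. Then $\Pi_+(\rho)=-\rho$, so Theorem~\ref{T2} forces $g^+\equiv0$ on $[0,\infty)$. A global transformation as in the statement would preserve return times. For $\rho\ge1$ it would give
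\[
\frac{\pi}{1+\rho^2}=2\int_0^\rho\frac{dy}{\eta^+(y)\sqrt{\rho^2-y^2}}\ge\frac2\rho\int_0^1\frac{dy}{\eta^+(y)},
\]
which is false for large $\rho$.
\end{proof}

\section{Corollaries and discussions}

We first compare $g^\pm$ with the coefficients computed in \cite{LCZ}.

\begin{cor}\label{conv}
Let \eqref{ge} be piecewise-analytic of FF type. Let $\gamma_k^\pm$ be the coefficients of the FF normal form constructed in \cite[Theorem 1.1]{LCZ}, whose transformation is the identity on the switching line. Then $\sum_{k\ge1}\gamma_k^\pm y^{k-1}$ converge near $0$, and their sums are $g^\pm$.
\end{cor}

\begin{proof}
In polar coordinates, the upper normal form of order $N$ is
\[
dR/d\vartheta=\sum_{k=1}^{N+1}\gamma_kR^k\sin^{k-1}\vartheta+O(R^{N+2}).
\]
We have $-\Pi'(0)=e^{\gamma_1\pi}$. For $2\le k\le N+1$, the coefficient of $\rho^k$ in $-\Pi$ is
\[
\gamma_ke^{\gamma_1\pi}\int_0^\pi(e^{\gamma_1\vartheta}\sin\vartheta)^{k-1}d\vartheta
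\]
plus a function of $\gamma_1,\dots,\gamma_{k-1}$; see \cite[Lemma 2.4]{LCZ}. So $\Pi$ determines every $\gamma_k$. Since $Z_{g^+}$ has the same half return map, the $\gamma_k^+$ are the Taylor coefficients of $g^+$. The lower side is treated in the same way.
\end{proof}

Call two systems {\it equivalent} if a $C^r$ transformation and a time scaling take one to the other near $O$. For a parabolic side put $p(x)=\int_0^xs^{2\ell-1}\sigma(s)\,ds$, with $\sigma$ from the first assertion of Theorem~\ref{T1}.

\begin{cor}\label{class}
Two systems of the same type are equivalent if and only if there is one increasing $C^r$ diffeomorphism germ $\kappa$ of $(\RR,0)$ such that
\begin{description}
\item[(a)] on each focus side, $\kappa\circ\Pi=\tilde\Pi\circ\kappa$;
\item[(b)] on each parabolic side, $\tilde p\circ\kappa=\psi\circ p$ for some increasing $C^r$ diffeomorphism germ $\psi$.
\end{description}
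\end{cor}

\begin{proof}
For necessity, let $\kappa$ be the restriction of the transformation to the switching line. Condition (a) is immediate. Condition (b) holds because two first integrals without critical points of a regular vector field are locally functions of each other. For sufficiency, use Lemma~\ref{rigid} on a focus side. On a normalized upper parabolic side use
\[
(x,y)\mapsto\big(\kappa(x),\ \psi(y+p(x))-\psi(p(x))\big),
\]
which pulls the first integral $y+\tilde p(x)$ back to $\psi(y+p(x))$.
\end{proof}

The freedom in $\kappa$ can remove one of the two functions in \eqref{NFF}. The other one then cannot be simplified.

\begin{cor}
Let $r=\omega$, and let $O$ be of FF type with $\gamma^-:=g^-(0)\ne0$. Then \eqref{ge} is equivalent to \eqref{NFF} with $g^-\equiv\gamma^-$. Two such forms are equivalent if and only if they have the same $\gamma^-$ and $\tilde g^+(y)=g^+(cy)$ near $0$ for some $c>0$.
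\end{cor}

\begin{proof}
The multiplier $-e^{-\gamma^-\pi}$ of $\Pi_-$ is invariant under equivalence and has modulus different from $1$. By Koenigs' theorem, a real analytic $\kappa$ tangent to the identity linearizes $\Pi_-$. Lemmas~\ref{real} and \ref{rigid} give the first assertion. An analytic germ commuting with this linear map is linear. The dilation $(x,y)\mapsto(x/c,y/c)$ takes $Z_g$ to $Z_{g(c\,\cdot)}$. So the second assertion follows from Corollary~\ref{class} and Theorem~\ref{T2}.
\end{proof}

Center conditions for the truncated normal forms were given in \cite[Corollary 4.2]{LCZ}. They now hold for the system itself. This includes $r=\infty$, where the vanishing of all Lyapunov constants does not imply a center.

\begin{cor}
Take $\sigma^-\equiv1$ for FP and PP types. Then $O$ is a center if and only if, near $0$, we have $g^-(-y)=-g^+(y)$ for FF type, $g^+\equiv0$ for FP type, and $\sigma^+(-x)=\sigma^+(x)$ for PP type.
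\end{cor}

\begin{proof}
The origin is a center exactly when $\Pi_+=\Pi_-$ near $0$. For FF type, apply Theorem~\ref{T2}. For the other types $\Pi_-(\rho)=-\rho$. This is the half return map of $Z_g$ exactly when $g\equiv0$, by Theorem~\ref{T2}. It is the half return map of $(-1,p')$ exactly when $p$ is even.
\end{proof}

\section{Applications}

We first solve the realization problem for first return maps of FF and FP types raised in \cite[Section 2]{CRN}.

\begin{exam}
Every $C^r$ function $P$ on $[0,a)$ with $P(0)=0$ and $P'>0$ is, on the whole interval, the first return map of a system \eqref{NFF} and of a system \eqref{NFP}.
\end{exam}

Indeed, take $g^-\equiv0$ or $\sigma^-\equiv1$, so that the lower subsystem carries $(-s,0)$ to $(s,0)$, and obtain $g^+$ from Theorem~\ref{T2} with $\Pi=-P$. For instance, $P(\rho)=\rho/(1-2\rho)$ on $[0,\frac12)$ gives $g^+(y)=y$, as one checks by integrating $dR/d\vartheta=R^2\sin\vartheta$.

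The second example shows that convergence depends on the choice of normal form. The PP normal form of \cite{EM}, as written in \cite[Section 4]{LCZ}, is reached by transformations fixing the switching line pointwise. It has the shape \eqref{NPP}, with the further requirement that $\sigma^\pm$ contain no term $x^i$ with $i>0$ divisible by $2\ell^\pm$.

\begin{exam}
The normal form of \cite{EM} diverges for the system
\[
Z^+=(-1,p'(x)),\qquad Z^-=(1,x),\qquad p(x)=\frac{x^2}{2(1+x)}.
\]
\end{exam}

Here $\Pi_+(x)=-x/(1+x)$. Let $(-1,\hat p')$, with $\hat p(0)=0$, be the formal upper normal form. The further requirement means that $\hat p(x)+\hat p(-x)=x^2$. Since the half return map is preserved to every order, $\hat p\circ\Pi_+=\hat p$. Therefore $\hat p(x)+\hat p(x/(1-x))=x^2$.

If $\hat p$ converged, $Q(z):=\hat p(1/z)$ would be holomorphic near infinity, would vanish there, and would satisfy $Q(z)+Q(z-1)=z^{-2}$. Iteration would give
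\[
Q(z)=\sum_{n\ge0}\frac{(-1)^n}{(z-n)^2}
\]
for $\re z$ sufficiently negative, and then for all large $|z|$ by analytic continuation. The right side has a pole at every positive integer, a contradiction. Thus this further requirement cannot be added to Theorem~\ref{T1}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors, L. Bers, Riemann's mapping theorem for variable metrics, {\it Ann. of Math.} {\bf 72}(1960), 385-404.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BDM} M. di Bernardo, C. J. Budd, A. R. Champneys, P. Kowalczyk, {\it Piecewise-Smooth Dynamical Systems: Theory and Applications}, Springer, London, 2008.

\bibitem{BRU} M. Brunella, Vanishing holonomy and monodromy of certain centres and foci, {\it Ast\'erisque} {\bf 222}(1994), 37-48.

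\bibitem{CLL} X. Chen, J. Li, T. Li, Normal form method of center-focus problem in piecewise-smooth systems and algorithm design, arXiv:2607.17167.

\bibitem{CX} X. Chen, W. Zhang, Normal forms of planar switching systems, {\it Discrete Contin. Dyn. Syst.} {\bf 36}(2016), 6715-6736.

\bibitem{CO} B. Coll, A. Gasull, R. Prohens, Degenerate Hopf bifurcations in discontinuous planar systems, {\it J. Math. Anal. Appl.} {\bf 253}(2001), 671-690.

\bibitem{CRN} V. Crnkovi\'c, Fractal analysis of pseudo foci in piecewise analytic systems, arXiv:2511.21316.

\bibitem{EE} C. J. Earle, A. L. Epstein, Quasiconformal variation of slit domains, {\it Proc. Amer. Math. Soc.} {\bf 129}(2001), 3363-3372.

\bibitem{EM1} M. Esteban, E. Freire, E. Ponce, F. Torres, On normal forms and return maps for pseudo-focus points, {\it J. Math. Anal. Appl.} {\bf 507}(2022), 125774.

\bibitem{EM} M. Esteban, E. Freire, E. Ponce, F. Torres, Piecewise smooth systems with a pseudo-focus: a normal form approach, {\it Appl. Math. Model.} {\bf 115}(2023), 886-897.

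\bibitem{FIL} A. F. Filippov, {\it Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

\bibitem{LAW} G. F. Lawler, {\it Conformally Invariant Processes in the Plane}, American Mathematical Society, Providence, 2005.

\bibitem{LCZ} J. Li, X. Chen, W. Zhang, Normal forms of piecewise-smooth systems with a monodromic singular point, arXiv:2506.13200.

\bibitem{LIN} J. R. Lind, A sharp condition for the Loewner equation to generate slits, {\it Ann. Acad. Sci. Fenn. Math.} {\bf 30}(2005), 143-158.

\bibitem{LOR} F. Loray, A preparation theorem for codimension-one foliations, {\it Ann. of Math.} {\bf 163}(2006), 709-722.

\bibitem{MM} V. Margarint, T. Mesikepp, Drivers, hitting times, and weldings in Loewner's equation, arXiv:2212.08291.

\bibitem{MR} D. E. Marshall, S. Rohde, The Loewner differential equation and slit mappings, {\it J. Amer. Math. Soc.} {\bf 18}(2005), 763-778.

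\bibitem{ROU} C. Rousseau, The equivalence problem in analytic dynamics for $1$-resonance, arXiv:2011.12456.

\bibitem{WH} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, {\it Trans. Amer. Math. Soc.} {\bf 36}(1934), 63-89.

\end{thebibliography}}
\end{document}
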